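# Universality of the annealed complexity of spherical $p$-spin models with finite-variance disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu and Sen proved that the annealed complexity of the pure spherical $p$-spin model takes its Gaussian value when the disorder is strictly subgaussian and has a Gaussian component. We replace the Gaussian component by a bounded density. We then show that strict subgaussianity is unnecessary at every energy where the Gaussian complexity is nonnegative: finite variance and a mild condition on the density suffice. This range of energies is optimal. For i.i.d. disorder with a bounded density, universality at all energies is equivalent to strict subgaussianity.

## 1. Introduction

Fix $p\ge3$ and let
$$H(\sigma)=N^{-(p-1)/2}\sum_{I\in[N]^p}J_I\sigma_I,\qquad \sigma_I=\sigma_{i_1}\cdots\sigma_{i_p},\qquad \sigma\in\mathbb R^N .$$
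Let $\mathrm{Crt}(B)$ be the number of critical points of $H$ on the sphere $|\sigma|^2=N$ whose energy $H(\sigma)/N$ lies in $B$. With $\kappa=p(p-1)$ and $\mu_{sc}$ the semicircle law on $[-2,2]$, put
$$\ell(z)=\int\log|\sqrt\kappa\,a-z|\,\mu_{sc}(da),\qquad \theta(E)=\tfrac12-\tfrac12\log p+\ell(pE)-\tfrac12E^2,\qquad \Theta(B)=\sup_B\theta .$$
The classical formula for the semicircle potential reads
$$\ell(\lambda)=\tfrac12\log\kappa+\frac{\lambda^2}{4\kappa}-\frac12\quad(\lambda^2\le4\kappa),\qquad \ell\Big(a+\frac\kappa a\Big)=\log|a|+\frac{\kappa}{2a^2}\quad(a^2\ge\kappa).\tag{1}$$
In particular $e^{\ell(\lambda)}\asymp1+|\lambda|$. The function $\theta$ is even and strictly decreasing in $|E|$, with $\theta(0)=\frac12\log(p-1)$. Let $E_0$ be its positive zero, so that $-E_0$ is the Gaussian ground-state energy.

### Previous results

- Auffinger, Ben Arous and Černý [ABC] proved $N^{-1}\log\mathbb E\,\mathrm{Crt}((-\infty,u))\to\Theta((-\infty,u))$ for Gaussian disorder.
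- Chen, Lu and Sen [CLS] proved the same limit for disorder $\sqrt{1-t}\,G_I+\sqrt t\,J'_I$, where $t<1$, the $G_I$ are Gaussian and the $J'_I$ are strictly subgaussian.
- Kivimae and McKenna [KM] proved the lower bound for Gaussian-divisible disorder with subexponential tails, also for mixed models. We follow the account of their theorem in [CLS].
- Kim [Ki] proved universality of a regularized Kac–Rice functional restricted to delocalized points. He also constructed smooth laws, including bounded ones, for which the true count is not universal in a high-energy window.

To our knowledge, the limit was not known for any law without a Gaussian component, nor for any law that is not strictly subgaussian.

### New results

The laws of the $J_I$ may depend on $I$ and $N$. Let $K\ge1$ be a constant. We always assume:

**(H)** The $J_I$ are independent, with mean $0$, variance $1$ and densities bounded by $K$. The family $\{J_I^2\}_{N,I}$ is uniformly integrable.

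Uniform integrability is automatic for a fixed law. Each upper bound uses one further condition.

**(SSG)** $\mathbb Ee^{aJ_I}\le e^{a^2/2}$ for all $a\in\mathbb R$.

**(S)** There are independent pairs $(Q_I,U_I)$ with $J_I=Q_I+U_I$ such that, given $Q_I$, the variable $U_I$ has density at most $K$ and $\mathbb E[e^{aU_I}\mid Q_I]\le e^{Ka^2}$ for all $a\in\mathbb R$.

Condition (S) allows heavy tails. It holds for every centered subgaussian law with a bounded density (take $Q=0$), and for every law with a Gaussian component.

It also holds for every bounded density that is monotone on each side outside a compact interval. Indeed, each tail is then a mixture of uniform laws on intervals with a common endpoint. Cut the intervals of length at least $1$ into pieces of length in $[1,2]$, merge the shorter ones with the central part of the law, and let $Q$ be the mean of the selected component. Thus (S) covers standardized exponential, Student and Pareto laws of finite variance.

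**Theorem 1.** *Assume* (H), *and let $B$ be a nonempty open interval, possibly unbounded.*

(a) $\displaystyle\liminf_{N\to\infty} N^{-1}\log\mathbb E\,\mathrm{Crt}(B)\ge\Theta(B)$.

(b) *Under* (S), $\displaystyle\limsup_{N\to\infty} N^{-1}\log\mathbb E\,\mathrm{Crt}(B)\le\max\{\Theta(B),0\}$.

(c) *Under* (SSG), $\displaystyle\lim_{N\to\infty} N^{-1}\log\mathbb E\,\mathrm{Crt}(B)=\Theta(B)$.

Part (c) contains the main theorem of [CLS], and it also covers, for example, unperturbed uniform disorder. By (a) and (b), under (H) and (S) the Gaussian formula for $B=(-\infty,u)$ holds for **every $u\ge-E_0$**, and
$$\mathbb E\,\mathrm{Crt}(\mathbb R)=(p-1)^{N/2+o(N)} .$$
This needs only two moments, whereas universality of the ground state requires $2p$ moments [SS].

The next theorem shows that (b) and (c) are sharp.

**Theorem 2.** *Let the $J_I$ be i.i.d. copies of a fixed variable $J$ satisfying* (H).

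(a) *The limit equals $\Theta(B)$ for every nonempty open interval $B$ if and only if* (SSG) *holds.*

(b) *If* (S) *holds and $\log\mathbb P(J<-a)=o(a^2)$ as $a\to\infty$, then for every $u$ the limit for $B=(-\infty,u)$ equals $\max\{\Theta(B),0\}$.*

We do not treat discrete disorder or mixed models. Nor do we identify the limit below $-E_0$ for subgaussian laws that violate (SSG).

### Method

We single out a small set $L$ of coordinates. For the lower bound, the monomials with at most one index outside $L$ smooth the gradient without affecting the bulk of the Hessian. They replace the Gaussian component. For the upper bound, we choose $L$ to contain the indices of all large couplings, and control the resulting polynomial in $|L|$ variables by Bézout's theorem.

Several ideas are borrowed. The splitting of $H$ by the number of delocalized indices comes from [CLS], and Step 1 of Lemma 4(iii) adapts a Fourier argument there. Bounding densities by the Brascamp–Lieb inequality goes back to [Ba] and [RV]. A multiplicative Lindeberg argument, and the spike and block constructions behind Theorem 2, appear in [Ki].

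**Conventions.** Unless stated otherwise, $C,c$ depend only on $p,K$, and subscripts indicate further dependence. All $o(\cdot)$ terms refer to $N\to\infty$ with the auxiliary parameters fixed. They are uniform over the points, multipliers and index sets under consideration. An event is *negligible* if, for every $A$, its probability is at most $e^{-AN}$ for large $N$. We write $\gamma_\Sigma$ for the centered Gaussian density with covariance $\Sigma$, and $\|\cdot\|_*$ for the nuclear norm.

## 2. Tools

### 2.1 An exact Kac–Rice formula

Let $Y=\sum_jX_ju_j$, where the $u_j$ span $\mathbb R^d$ and the $X_j$ are independent with fixed Borel densities $f_j$. We write $\mathbb E[\Psi\,\delta(Y-z)]$ for the integral of $\Psi\prod_jf_j$ over the affine space $\{Y=z\}$, divided by the Jacobian of $X\mapsto Y$. It can be computed by solving $Y=z$ for any $d$ *pivot* variables whose vectors form a basis, and integrating over the other variables.

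The function $\rho_Y(z)=\mathbb E[\delta(Y-z)]$ is a density of $Y$. If the $f_j$ lie in $L^2$ and the $u_j$ contain two disjoint bases, then $\rho_Y$ is continuous: it is the convolution of two $L^2$ functions with a probability measure.

We only need points $\sigma$ with all coordinates nonzero. For every gradient considered below, the variables $J_{ij\cdots j}$, for two different values of $j$, then supply two disjoint bases. So almost-everywhere bounds on these densities hold everywhere.

Set $F_\lambda(\sigma)=\nabla H(\sigma)-\lambda\sigma$.

**Lemma 3.** *For $\lambda\in\mathbb R$ and Borel $\Psi\ge0$,*
$$\mathbb E\sum_{\sigma\ne0:\,F_\lambda(\sigma)=0}\Psi(\sigma,J)=\int_{\mathbb R^N}\mathbb E\big[\Psi\,|\det(\nabla^2H(\sigma)-\lambda)|\,\delta(F_\lambda(\sigma))\big]\,d\sigma .\tag{2}$$
*Almost surely, no critical point has energy $0$, and $\mathrm{Crt}(\mathbb R)\le2(p-1)^N$.*

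*Proof.* On $\{\sigma_j\ne0\}$, the equation $F_\lambda=0$ can be solved for the pivots $\pi=(J_{ij\cdots j})_{i\le N}$. With the other variables fixed, it reads $\pi=\pi^*(\sigma)$ for a smooth map $\pi^*$. The area formula for $\pi^*$ gives (2) on this set. These sets cover $\mathbb R^N\setminus\{0\}$.

By (2), for fixed $\lambda$ almost surely no nonzero solution is degenerate. At a solution, Euler's identity gives
$$pH(\sigma)=\lambda|\sigma|^2,\qquad(\nabla^2H(\sigma)-\lambda)\sigma=(p-2)\lambda\sigma.\tag{3}$$
For $\lambda=0$ every nonzero solution is therefore degenerate, so almost surely there are none. Every critical point of nonzero energy has a positive multiple that solves $F_1=0$ or $F_{-1}=0$. By Bézout's theorem, each system has at most $(p-1)^N$ nondegenerate solutions. ∎

We work in the shell $\mathcal S=\{N\le|\sigma|^2\le N+1\}$. Let $Z(\lambda)$ be the number of zeros of $F_\lambda$ in $\mathcal S$.

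### 2.2 Density estimates

**Lemma 4.** *Let $Y=\sum_jX_ju_j\in\mathbb R^d$ have a continuous density $\rho_Y$, where $d\le N$, the $X_j$ are independent, and $\sum_ju_ju_j^\top=I_d$. Put $\omega=\max_j|u_j|$.*

(i) *If the densities of the $X_j$ are at most $K$, then $\rho_Y\le(CK)^d$.*

(ii) *Suppose the densities are bounded in $L^2$, the $X_j^2$ are uniformly integrable, $\max_j|\mathrm{Var}X_j-1|\to0$, and $\omega\to0$. Then $\rho_Y\le(2\pi)^{-d/2}e^{o(N)}$.*

(iii) *Suppose the $X_j$ satisfy* (H) *and $N\omega^2\to0$. For fixed $R$, we have $\rho_Y(z)\ge e^{-o(N)}\gamma_{I_d}(z)$ uniformly in $|z|\le R\sqrt N$.*

*Proof.* Part (i) is [RV, Theorem 1.1]. In the rest of this proof, constants may depend on all bounds assumed for the $X_j$.

(ii) We may center the $X_j$. Let $\phi_j$ be their characteristic functions. Uniform integrability gives $|\phi_j(r)|=1-(\frac12+o(1))r^2$, uniformly in $j$, as $r\to0$ and $N\to\infty$.

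For $|r|\ge r_0$, write $1-|\phi_j(r)|=\mathbb E[1-\cos(rX_j-\alpha)]$ for a suitable $\alpha$. The set of $a\in[-3,3]$ with $1-\cos(ra-\alpha)\le\varepsilon$ has length $O_{r_0}(\sqrt\varepsilon)$. By Cauchy–Schwarz it has probability at most $1/4$ when $\varepsilon$ is small. Also $\mathbb P(|X_j|>3)\le1/4$. These facts and Plancherel's theorem give
$$|\phi_j(r)|\le e^{-c\min(r^2,1)},\qquad\int|\phi_j|^2\le C.\tag{4}$$

The geometric Brascamp–Lieb inequality [Ba] states that $\int_{\mathbb R^d}\prod_j h_j(\langle\zeta,e_j\rangle)^{c_j}d\zeta\le\prod_j(\int h_j)^{c_j}$ for $h_j\ge0$, unit vectors $e_j$ and weights $c_j>0$ with $\sum_jc_je_je_j^\top=I_d$. Hence
$$\int\prod_j|\phi_j(\langle\zeta,u_j\rangle)|\,d\zeta\le\prod_jT_j^{|u_j|^2},\qquad T_j=\int\big|\phi_j(|u_j|r)\big|^{1/|u_j|^2}dr.\tag{5}$$
By (4), the range $|u_j||r|\ge r_0$ contributes $O(e^{-c/|u_j|^2}/|u_j|)$ to $T_j$. Dominated convergence on the remaining range gives $T_j=\sqrt{2\pi}+o(1)$. Since $\sum_j|u_j|^2=d$, Fourier inversion proves (ii).

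(iii) *Step 1. If also $|X_j|\le T$ for a constant $T$, then $\rho_Y(0)=(1+o(1))(2\pi)^{-d/2}$.*

Let $\zeta$ be a standard Gaussian vector and $\zeta_j=\langle\zeta,u_j\rangle$. Then
$$(2\pi)^{d/2}\rho_Y(0)=\mathbb E\mathcal F,\qquad\mathcal F=\prod_je^{\zeta_j^2/2}\phi_j(\zeta_j).$$
Now $|\phi_j(r)|\le e^{-r^2/2+Cr^4}$ near $0$, so $T_j\le\sqrt{2\pi}(1+C|u_j|^2)$. Since $\sum_j|u_j|^4\le N\omega^2\to0$, (5) gives $\mathbb E|\mathcal F|\le1+o(1)$.

We also have $\mathbb E\sum_j\zeta_j^4\to0$. With $m_j=\mathbb EX_j^3$, Taylor expansion gives $\log\mathcal F=-\frac i6\sum_jm_j\zeta_j^3+o_{\mathbb P}(1)$. The cubic sum is centered. By the Gaussian Poincaré inequality its variance is at most
$$9\,\mathbb E\Big|\sum_jm_j\zeta_j^2u_j\Big|^2\le9\,\mathbb E\sum_jm_j^2\zeta_j^4\to0 .$$
So $\mathcal F\to1$ in probability, and by Scheffé's lemma also in $L^1$.

*Step 2. Let the variables be centered and uniformly bounded, with bounded densities and variances in $[\frac12,2]$. Replace the isotropy assumption by $\frac12\preceq\Sigma:=\mathrm{Cov}\,Y\preceq2$. Then $\rho_Y(z)=e^{o(N)}\gamma_\Sigma(z)$ for $|z|=O(\sqrt N)$.*

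For $|h|=O(\sqrt N)$ we have $\max_j|\langle h,u_j\rangle|\to0$. Therefore
$$\mathcal K(h):=\log\mathbb Ee^{\langle h,Y\rangle}=\tfrac12h^\top\Sigma h+o(N).$$
It follows that $\langle h,z\rangle-\mathcal K(h)$ has an interior maximum in a ball of radius $O(\sqrt N)$, with value $\frac12z^\top\Sigma^{-1}z+o(N)$. Tilt the law by $e^{\langle h,Y\rangle}$ at the maximizer. The variables stay independent, and $Y$ now has mean $z$ and covariance $\Sigma+o(1)$. Standardize and apply Step 1.

*Step 3.* Fix a small $\varepsilon$, and choose $T\ge1$ with $\mathbb E[X_j^2;|X_j|>T]\le\varepsilon$. Condition on all the variables $X_j1_{|X_j|>T}$.

The conditional mean $m$ of $Y$ satisfies $\mathbb E|m|^2=O(\varepsilon N)$. The conditional covariance is $\Sigma=\sum_jv_ju_ju_j^\top$, with $v_j$ independent, bounded, and of mean $1-O(\varepsilon)$. Thus $\mathbb E\|\Sigma-\mathbb E\Sigma\|_F^2\le C\sum_j|u_j|^4\to0$.

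So with probability at least $1/2$ we have $|m|^2=O(\varepsilon N)$ and $\|\Sigma-I_d\|=O(\varepsilon)$, with absolute implied constants. On this event, Step 2 applied to the variables with $|X_j|\le T$ bounds the conditional density below by $e^{-C_R\sqrt\varepsilon N-o(N)}\gamma_{I_d}(z)$. Average, and let $\varepsilon\to0$. ∎

### 2.3 Splitting the coordinates

For $L\subset[N]$ put $D=[N]\setminus L$, $k=|L|$ and $n=N-k$. Write $\sigma=(x,y)\in\mathbb R^L\times\mathbb R^D$ and
$$\eta=|x|^2/N,\qquad s=|y|^2/N,\qquad q=\eta+s .$$
On $\mathcal S$ we have $1\le q\le1+1/N$.

Let $\mathcal I_0=L^p$, $\mathcal I_1$ and $\mathcal I_2$ be the sets of $I$ with no entry, one entry, and at least two entries in $D$. Split $H=H_0+H_1+H_2$ accordingly. The $D\times D$ block $M$ of $\nabla^2H$ depends only on $H_2$.

Put $b_I=N^{-(p-1)/2}\nabla\sigma_I$ and $\Sigma_j=\sum_{I\in\mathcal I_j}b_Ib_I^\top=\mathrm{Cov}\,\nabla H_j$. Differentiating the covariance functions gives
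$$\begin{gathered}\Sigma:=\Sigma_0+\Sigma_1+\Sigma_2=pq^{p-1}I+\kappa q^{p-2}\frac{\sigma\sigma^\top}N,\qquad\Sigma_0=\Big(p\eta^{p-1}I_L+\kappa\eta^{p-2}\frac{xx^\top}N\Big)\oplus0,\\(\Sigma_1)_{DD}=p\eta^{p-1}I_D,\qquad(\Sigma_2)_{DD}=\tau^2I_D+\kappa q^{p-2}\frac{yy^\top}N,\end{gathered}\tag{6}$$
where $\tau^2=p(q^{p-1}-\eta^{p-1})\ge ps$.

For $h\in\mathbb R^N$ we get $h^\top\Sigma_0h\ge p\eta^{p-1}|h_L|^2$ and $(h^\top\Sigma_1h)^{1/2}\ge(p\eta^{p-1})^{1/2}|h_D|-C|h_L|$. Hence, for $a>0$,
$$\Sigma_0+\Sigma_1\succeq c_aI\ \text{ if }\eta\ge a,\qquad\Sigma_2\succeq c_aI\ \text{ if }s\ge a.\tag{7}$$
The second bound follows from the first by exchanging $L$ and $D$: since $p\ge3$, every $I$ with at most one entry in $L$ lies in $\mathcal I_2$.

### 2.4 The bulk of the Hessian

A *profile* is a vector $w\in\{1,2,\dots\}^N$ with $|w|^2\le5N$. There are at most $8^N$ profiles, since $\sum_iw_i\le3N$. Every $\sigma\in\mathcal S$ lies in the box $\Box_w=\prod_i[-w_i,w_i]$ of its own profile $w_i(\sigma)=\lfloor|\sigma_i|\rfloor+1$.

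Given $w$ and $t\ge1$, put
$$\beta_I=N^{-(p-1)/2}w_{i_1}\cdots w_{i_p},\qquad\xi_I=J_I1\{\beta_I|J_I|\le t\}.$$
Then $\sum_I\beta_I^2\le CN$ and $|\mathbb E\xi_I|\le\beta_I$. On $\Box_w$, the gradient and the Hessian of $N^{-(p-1)/2}\sigma_I$ have entrywise $\ell^1$ norm at most $p^2\beta_I$. That Hessian has rank at most $p$.

Call $(w,L)$ *regular* if $k\le N/2$ and $w_i\le N^{1/5}$ on $D$. In that case $\beta_I\le CN^{-1/10}$ on $\mathcal I_2$. For fixed $t$ and $I\in\mathcal I_2$, uniform integrability then gives
$$\mathbb P(\xi_I\ne J_I)=o(\beta_I^2),\quad\mathbb E\xi_I=o(\beta_I),\quad\mathbb E\xi_I^2=1-o(1),\quad\beta_I\mathbb E|\xi_I|^3=o(1).\tag{8}$$
Let $M^\xi$ denote $M$ with $J$ replaced by $\xi$.

**Lemma 5.** *Fix $t\ge1$ and $\nu,\varepsilon\in(0,1)$. Let $(w,L)$ be regular, $\sigma\in\mathcal S\cap\Box_w$ and $z=\lambda+i\nu$. Let $\varphi(a)$ be $\log|a-z|$ or $\operatorname{Im}(a-z)^{-1}$. The event*
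$$\Big|\operatorname{Tr}\varphi(M^\xi)-n\int\varphi(\sqrt\kappa\,a)\,\mu_{sc}(da)\Big|>C\nu^{-2}k+\varepsilon N$$
*is negligible, uniformly in $w,L,\sigma,\lambda$.*

*Proof.* The function $\varphi$ is $\nu^{-2}$-Lipschitz. By Lidskii's inequality, $\operatorname{Tr}\varphi$ is $\nu^{-2}$-Lipschitz in the nuclear norm.

First take standard Gaussian disorder $G$. The compression of $M^G$ to a hyperplane orthogonal to $y$ is a GOE matrix with off-diagonal variance $\kappa q^{p-2}/N$. It differs from $M^G$ by a matrix of rank at most two and expected nuclear norm $O(\sqrt N)$. By Wigner's theorem in Wasserstein distance, $\mathbb E\operatorname{Tr}\varphi(M^G)$ is within $C\nu^{-2}k+o(N)$ of the stated value.

The map $G\mapsto M^G$ is $CN^{-1/2}$-Lipschitz into the Frobenius norm, so $G\mapsto\operatorname{Tr}\varphi(M^G)$ is $C\nu^{-2}$-Lipschitz. For fixed $a\in\mathbb R$, regard $\Psi=a\operatorname{Tr}\varphi(M)$ as a function of the disorder. Gaussian concentration gives $\log\mathbb Ee^{\Psi(G)}=\mathbb E\Psi(G)+O(1)$.

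Differentiating resolvents gives $|\partial_I^j\Psi|\le C_{a,\nu}\beta_I^j$ for $j=1,2,3$. Fix all variables except the $I$-th, and let $\Psi_0$ be the value of $\Psi$ when that variable is $0$. By Taylor's formula and (8), the average of $e^\Psi$ over either $\xi_I$ or $G_I$ is
$$e^{\Psi_0}\Big(1+\tfrac12\big[\partial_I^2\Psi+(\partial_I\Psi)^2\big]_0+o(\beta_I^2)\Big).$$
Each replacement therefore changes $\mathbb Ee^\Psi$ by a factor $1+o(\beta_I^2)$. Hence $\mathbb Ee^{\Psi(\xi)}=e^{o(N)}\mathbb Ee^{\Psi(G)}$. Apply Markov's inequality with $|a|$ arbitrarily large. ∎

## 3. The lower bound: proof of Theorem 1(a)

Fix $E\in B\setminus\{0\}$ and put $\lambda_0=pE$. Let $W=[\lambda_0-\varepsilon,\lambda_0+\varepsilon]$, with $\varepsilon$ so small that $W/p\subset B\setminus\{0\}$. For $\lambda\in W$, each ray contains at most one nonzero solution of $F_\lambda=0$. By (3), $\mathrm{Crt}(B)\ge Z(\lambda)$ for all $\lambda\in W$ once $N$ is large.

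Fix $\eta_0\in(0,1/4)$. In this section, constants may depend on $\eta_0$ and $E$. Take $L=\{1,\dots,k\}$ with $k=\lceil N^{2/3}\rceil$, and let
$$\mathcal R=\big\{\sigma\in\mathcal S:\ \sqrt{\eta_0N/k}\le x_i\le\sqrt{2\eta_0N/k}\ \text{ for } i\in L,\ \ \|y\|_\infty\le\log N\big\}.$$
The box for $x$ has volume at least $1$. For each $x$, the condition on $\|y\|_\infty$ removes a vanishing fraction of the shell for $y$. So
$$\operatorname{vol}\mathcal R\ge e^{-o(N)}\big(2\pi e(1-2\eta_0)\big)^{N/2}.\tag{9}$$

Fix $\sigma\in\mathcal R$. For every $I$ we have $|b_I|^2\le Ck^{1-p}=o(1/N)$. Together with (6) and (7), this justifies each use of Lemma 4(iii) below. Put
$$g=\nabla H_2(\sigma),\qquad\Gamma=I_D+(p-2)\frac{yy^\top}{|\sigma|^2},\qquad\Delta(\lambda)=\det(M-\lambda\Gamma),\qquad\Sigma'=\tfrac13\Sigma_0+\Sigma_1.$$

**Step 1: integrating out $H_0$.** Let $\mathcal D$ be the principal minor of
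$$\nabla^2H-\lambda I-(p-2)\lambda\,\sigma\sigma^\top/|\sigma|^2$$
obtained by deleting the first row and column. When $F_\lambda(\sigma)=0$, this matrix annihilates $\sigma$ by (3), and it agrees with $\nabla^2H-\lambda$ on $\sigma^\perp$. Computing its adjugate gives
$$|\det(\nabla^2H-\lambda)|=(p-2)|\lambda|\,\frac{|\sigma|^2}{\sigma_1^2}\,|\mathcal D|\ge|\lambda|\,|\mathcal D|.\tag{10}$$

The minor $\mathcal D$ does not involve the variables $J_{i1\cdots1}$. It is multi-affine in the variables $J_{i\cdots i}$ with $2\le i\le k$, and the coefficient of their product has modulus at least $N^{-pk}|\Delta(\lambda)|$.

Let $\mathbb E_0$ denote integration over the variables of $H_0$, and assume $\Delta(\lambda)\neq0$. Solve $\nabla_xH_0=z$ for the pivots $J_{i1\cdots1}$, $i\in L$. Their Jacobian is at least $N^{-pk}$, and their densities are at most $K$. Then apply the bound $\mathbb E|aJ_I+b|^{-1/2}\le C|a|^{-1/2}$ successively to the $J_{i\cdots i}$. This gives
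$$\mathbb E_0\big[|\mathcal D|^{-1/2}\delta(\nabla_xH_0-z)\big]\le N^{Ck}|\Delta(\lambda)|^{-1/2}.$$
Let $\rho_0$ be the density of $\nabla_xH_0$. Hölder's inequality, applied to $1=|\mathcal D|^{1/3}|\mathcal D|^{-1/3}$, yields
$$\mathbb E_0\big[|\mathcal D|\,\delta(\nabla_xH_0-z)\big]\ge e^{-o(N)}|\Delta(\lambda)|\,\rho_0(z)^3.\tag{11}$$
This is trivially true when $\Delta(\lambda)=0$.

**Step 2: integrating out $H_1$.** Regard $\Sigma_0$ as a covariance on $\mathbb R^L$. For each fixed $A$ and all $z\in\mathbb R^L$,
$$\rho_0(z)^3\ge e^{-o(N)}\big(\gamma_{\Sigma_0/3}(z)-e^{-AN}\big).$$
Indeed, Lemma 4(iii) gives this on a ball of radius $C_A\sqrt N$, and outside that ball the right side is negative.

Take $z=\lambda x-g_L-\nabla_xH_1$, and integrate over the variables of $H_1$ against $\delta(\nabla_yH_1+g_D-\lambda y)$. The subtracted term contributes at most $C^Ne^{-AN}$, by Lemma 4(i). The Gaussian term becomes the density at $\lambda\sigma-g$ of $\nabla(H_1+3^{-1/2}H_0^G)$, where $H_0^G$ has Gaussian coefficients. This vector has covariance $\Sigma'$, and Lemma 4(iii) applies to it.

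Fix $R$ and take $A$ large. By (10) and (11), whenever $|g|\le R\sqrt N$ and $\lambda\in W$,
$$\begin{aligned}\mathbb E\big[|\det(\nabla^2H-\lambda)|\,\delta(F_\lambda)\,\big|\,H_2\big]&\ge e^{-o(N)}|\Delta(\lambda)|\,\gamma_{\Sigma'}(\lambda\sigma-g)\\&\ge e^{-C_R\varepsilon N-o(N)}|\Delta(\lambda)|\,\gamma_{\Sigma'}(\lambda_0\sigma-g).\end{aligned}\tag{12}$$

**Step 3: averaging over $\lambda$.** We have $|\Delta(\lambda)|\ge|\det(\hat M-\lambda)|$, where $\hat M=\Gamma^{-1/2}M\Gamma^{-1/2}$. This matrix differs from $M$ by rank at most two.

Use the profile $w(\sigma)$ and $t=1$. By (8), the number of $I\in\mathcal I_2$ with $\xi_I\ne J_I$ is a sum of independent Bernoulli variables with total mean $o(N)$. So for every $a>0$, the event $\operatorname{rank}(M-M^\xi)>aN$ is negligible. Combine this with interlacing and with Lemma 5 for Stieltjes transforms. Outside a negligible event, the empirical spectral measure of $\hat M$ then lies in any prescribed weak neighborhood of the semicircle law of variance $\kappa$.

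The function $a\mapsto|W|^{-1}\int_W\log|a-\lambda|\,d\lambda$ is continuous and bounded below. Its integral against a probability measure is therefore weakly lower semicontinuous. By Jensen's inequality, outside a negligible event,
$$\frac1{|W|}\int_W|\Delta(\lambda)|\,d\lambda\ge\exp\big(N\min_W\ell-\varepsilon N\big).\tag{13}$$

**Step 4: integrating out $H_2$.** Since $\gamma_{\Sigma'}\le C^N$, removing a negligible event changes the next expectation by a superexponentially small amount. Lemma 4(iii) for $g$ gives
$$\mathbb E\big[1_{|g|\le R\sqrt N}\,\gamma_{\Sigma'}(\lambda_0\sigma-g)\big]\ge e^{-o(N)}\int_{|z|\le R\sqrt N}\gamma_{\Sigma_2}(z)\gamma_{\Sigma'}(\lambda_0\sigma-z)\,dz\ge e^{-o(N)}\gamma_{\Sigma'+\Sigma_2}(\lambda_0\sigma).$$
The last step holds by the Gaussian tail bound, for a large $R$ independent of $\varepsilon$.

Now $\Sigma'+\Sigma_2=\Sigma-\frac23\Sigma_0$, and $\|\Sigma_0\|\le p^2(2\eta_0)^{p-1}$. Also, by (6),
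$$\gamma_\Sigma(\lambda_0\sigma)=(2\pi p)^{-N/2}e^{-NE^2/2+O(1)}.$$
Average (2) over $\lambda\in W$, restrict it to $\mathcal R$, and use (9), (12) and (13). Let $N\to\infty$, then $\varepsilon\to0$, then $\eta_0\to0$. We obtain
$$\liminf N^{-1}\log\mathbb E\,\mathrm{Crt}(B)\ge\tfrac12\log(2\pi e)+\ell(pE)-\tfrac12\log(2\pi p)-\tfrac12E^2=\theta(E).$$
Take the supremum over $E$. ∎

## 4. Isolating the large couplings

Assume (S). Under (SSG) we take $Q=0$. Let $H_0^Q$ and $H_0^U$ be $H_0$ with coefficients $Q$ and $U$, and set
$$\Phi(x)=\nabla H_0^Q(x)-\lambda x\in\mathbb R^L,\qquad\Lambda=1+|\lambda|.$$

**Proposition 6.** *Fix $A>0$ and $\varepsilon\in(0,1/2)$. There is a finite set $\mathcal T\subset[10,\infty)$ and, for large $N$, an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le e^{-AN}$ on which the following holds.*

*If $\sigma\in\mathcal S$ and $F_\lambda(\sigma)=0$, then $|\lambda|\le e^{C_AN}$, and $|\lambda|\le C_A$ when $Q=0$. Moreover, there is a pair $(t,L)$ with*
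$$t\in\mathcal T,\qquad k\ge N/t,\qquad t^k\le e^{\varepsilon N},\tag{14}$$
*such that, for the profile $w(\sigma)$:*

- (P1) $\eta\ge1/t$ *and* $\Lambda\|y\|_\infty\le t^2$;
- (P2) $\beta_I|J_I|\le t$ *for all* $I\notin L^p$;
- (P3) $\|\Phi(x)\|_1\le t^2N$;
- (P4) $|\det(\nabla^2H-\lambda)|\le\min(1,|\lambda|)\,e^{n\ell(\lambda)+C\varepsilon N}\det\big(I+D\Phi(x)^2\big)^{1/2}$.

*Proof.* The semicircle density is bounded, so we can choose $\nu\in(0,1)$ with $\ell(\lambda+i\nu)\le\ell(\lambda)+\varepsilon$ for all $\lambda$. Let $t_j=\exp(2^j)$ and $\mathcal T=\{t_j:m<j\le2m\}$, where $m$ is large in terms of $A,\varepsilon,\nu$. The constants $C_A$ below do not depend on $m$. We define $\mathcal G$ by four conditions, each of which fails with probability at most $\frac14e^{-AN}$.

**(G1)** *For every profile, $\sum_I\log(1+\beta_I^2J_I^2)\le C_AN$.*

This follows from $\mathbb E\prod_I(1+\beta_I^2J_I^2)\le e^{CN}$ and a union bound. It implies $\max_I|J_I|\le e^{C_AN}$, and hence $|\lambda|\le e^{C_AN}$ by (3).

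**(G2)** *$|\sum_IU_Ia^1_{i_1}\cdots a^p_{i_p}|\le C_A\sqrt N$ for all unit vectors $a^1,\dots,a^p$.*

This follows from the subgaussian tail bound on a product of $1/(2p)$-nets. For every $L$ it implies $\|\nabla H_0^U\|_1+\|\nabla^2H_0^U\|_*\le C_AN$ on $\mathcal S$. When $Q=0$ it gives $|\lambda|\le C_A$.

**(G3)** *Let $H^\xi=N^{-(p-1)/2}\sum_{I\notin L^p}\xi_I\sigma_I$. Regard $\nabla H^\xi$ and $\nabla^2H^\xi$ as symmetric multilinear maps of $p-1$ and $p-2$ arguments. For all $w$, $L$ and $t\in\mathcal T$, and all arguments in $\Box_w$, their $\ell^1$ norm and nuclear norm, respectively, are at most $C_AtN$.*

By convexity it suffices to take vertices of $\Box_w$ as arguments. There are $C^N$ choices of $w$, $L$ and vertices. For each choice, the quantity is $\|S\|$, where $S=\sum_I\xi_IV_I$ and $V_I$ has entrywise $\ell^1$ norm at most $p^2\beta_I$. Both norms are at most $\sqrt N$ times the Euclidean norm, so
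$$\mathbb E\|S\|\le C\sum_I\beta_I|\mathbb E\xi_I|+C\Big(N\sum_I\beta_I^2\Big)^{1/2}\le CN.$$
We use Yurinskii's martingale argument [Yu]. The Doob martingale of $\|S\|$ has increments $|d_I|\le C\beta_I(|\xi_I|+\mathbb E|\xi_I|)\le Ct$, with conditional variances at most $C\beta_I^2$. Hence $\mathbb E\exp((\|S\|-\mathbb E\|S\|)/t)\le e^{CN}$. Markov's inequality and a union bound give (G3).

**(G4)** *For all $t\in\mathcal T$, all regular $(w,L)$, all $\sigma\in\mathcal S\cap\Box_w$ and all $|\lambda|\le e^{C_AN}$,*
$$\log|\det(M^\xi-\lambda-i\nu)|\le n\ell(\lambda)+C\nu^{-2}k+C\varepsilon N.$$

On (G3), $M^\xi$ is $C_AtN$-Lipschitz on $\Box_w$, from the norm $\max_i|\sigma_i|/w_i$ to the nuclear norm. It therefore suffices to check the inequality on nets in $\sigma$ and $\lambda$ of small constant mesh. These have $e^{O(N)}$ points in total, and Lemma 5 applies at each point.

*Choice of $t$ and $L$.* Work on $\mathcal G$, with $F_\lambda(\sigma)=0$ and $w=w(\sigma)$. Let $\mathcal N(t)=\#\{I:\beta_I|J_I|>t\}$. Since $\log t_j-\log t_{j-1}=\frac12\log t_j$, (G1) gives
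$$\sum_{m<j\le2m}\mathcal N(t_j)\log t_j\le2\sum_I\log_+(\beta_I|J_I|)\le C_AN.$$
Choose $t\in\mathcal T$ with $\mathcal N(t)\log t\le C_AN/m$.

Let $L'$ consist of all entries of these $\mathcal N(t)$ multi-indices, together with the positions of the $\lceil N/t\rceil$ largest $|\sigma_i|$. For $i\notin L'$ we have $\lambda\sigma_i=\partial_iH^\xi$, with $H^\xi$ formed from $L'$. So (G3) gives $\sum_{i\notin L'}\Lambda|\sigma_i|\le C_AtN$. Form $L$ by adding to $L'$ the at most $C_AN/t$ further positions where $\Lambda|\sigma_i|>t^2$.

Then $k\log t\le C_AN(1/m+(\log t)/t)$, so (14) holds for large $m$. Properties (P1) and (P2) hold by construction, and $(w,L)$ is regular. We now have $H=H_0^Q+H_0^U+H^\xi$ and $M=M^\xi$. Hence $\Phi(x)=-\nabla_x(H_0^U+H^\xi)$, and (P3) follows from (G2) and (G3) once $t\ge C_A$.

*The determinant.* Let $z=\lambda+i\nu$. By (3),
$$|\det(\nabla^2H-\lambda)|\le\min(1,p|\lambda|/\nu)\,|\det(\nabla^2H-z)|.$$
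Let $V$ and $X$ be the $L\times L$ and $D\times L$ blocks of $\nabla^2(H_0^U+H^\xi)$. The Schur complement formula gives
$$\det(\nabla^2H-z)=\det(M-z)\det(D\Phi-i+P),\qquad P=V+i(1-\nu)-X^\top(M-z)^{-1}X.$$
Write $\mathsf s_j$ for singular values. Since $D\Phi$ is symmetric, $\|(D\Phi-i)^{-1}\|\le1$. By Weyl's inequality, the last determinant has modulus at most
$$\det(I+D\Phi^2)^{1/2}\prod_{j\le k}(1+\mathsf s_j(P)).$$
By (G2) and (G3), $\mathsf s_j(V)$ and $\mathsf s_j(X)$ are at most $C_AtN/j$. Ky Fan's inequalities give $\mathsf s_{3j-2}(P)\le1+\mathsf s_j(V)+\nu^{-1}\mathsf s_j(X)^2$. For large $m$ it follows that $1+\mathsf s_j(P)\le t^6(N/j)^2$. The product is thus at most $t^{6k}(eN/k)^{2k}\le e^{10\varepsilon N}$. For large $m$ we also have $\nu^{-2}k\le\varepsilon N$, so (G4) gives (P4). ∎

### Reduction to a fixed multiplier

A critical point of energy $E\ne0$ produces a zero of $F_\lambda$ in $\mathcal S$ for every $\lambda=pEq^{(p-2)/2}$ with $1\le q\le1+1/N$. These $\lambda$ have $d\lambda/|\lambda|$-measure at least $1/(4N)$, and they satisfy $\theta(\lambda/p)\le\theta(E)$. By Lemma 3,
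$$\mathbb E\,\mathrm{Crt}(B)\le2(p-1)^Ne^{-AN}+4N\int_{\theta(\lambda/p)\le\Theta(B),\ |\lambda|\le e^{C_AN}}\mathbb E[Z(\lambda)1_{\mathcal G}]\,\frac{d\lambda}{|\lambda|}.$$
The integral of $\min(1,|\lambda|)/|\lambda|$ over this range is $O(N)$. We may take $A$ arbitrarily large and $\varepsilon$ arbitrarily small. So the upper bounds in Theorem 1 follow once we prove, uniformly in $\lambda$,
$$\mathbb E[Z(\lambda)1_{\mathcal G}]\le\min(1,|\lambda|)\,e^{N\theta(\lambda/p)_++C\varepsilon N+o(N)}\quad\text{under (S)},\tag{15}$$
$$\mathbb E[Z(\lambda)1_{\mathcal G}]\le\min(1,|\lambda|)\,e^{N\theta(\lambda/p)+C\varepsilon N+o(N)}\quad\text{under (SSG)}.\tag{16}$$

## 5. Finite variance: proof of Theorem 1(b)

We begin with the optimization that produces the maximum with $0$. Define
$$\chi(a)=\frac{(p-a^2)_+}{2p}-\frac12\log\max(p,a^2).$$

**Lemma 7.** *For all real $\lambda$ and $a$, we have $\ell(\lambda)+\chi(a)-(\lambda-a)^2/(2\kappa)\le\theta(\lambda/p)_+$.*

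*Proof.* Take $a$ to be a maximizer. If $a^2\le p$, use
$$\frac{a^2}p+\frac{(\lambda-a)^2}\kappa\ge\frac{\lambda^2}{p+\kappa}=\frac{\lambda^2}{p^2}.$$
The expression is then at most $\theta(\lambda/p)$. If $a^2>p$, then $\chi(a)=-\log|a|$. The first- and second-order conditions give $\lambda=a+\kappa/a$ and $a^2\ge\kappa$. By (1), the expression equals $0$. ∎

Fix $\lambda$ and a pair $(t,L)$ satisfying (14). Put $v=\nabla_yH_1$ and $g=\nabla_yH_2$. These vectors are independent, and $v$ does not depend on $y$. Let $\mathcal E$ be the event that $\beta_I|J_I|\le t$ for all $I\in\mathcal I_2$, for the profile $w(\sigma)$. Define
$$r(x,y)=\mathbb E[1_{\mathcal E}\,\delta(v+g-\lambda y)],\qquad\mathcal Y_x=\{y:(x,y)\in\mathcal S,\ \Lambda\|y\|_\infty\le t^2\}.$$

**Lemma 8.** *Uniformly in $x$, $\lambda$ and $L$,*
$$e^{n\ell(\lambda)}\int_{\mathcal Y_x}r(x,y)\,dy\le e^{N\theta(\lambda/p)_++C\varepsilon N+o(N)}.$$

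*Proof.* **Small $y$.** Suppose $\Lambda^2s\le c_0$, where $c_0\le1/2$. Then $\eta\ge1/2$, and Lemma 4(i) applied to $v$ gives $r\le C^n$. This region has volume at most $(C\sqrt{c_0}/\Lambda)^n$, while $e^{\ell(\lambda)}\le C\Lambda$. For a small $c_0=c_0(p,K)$, its contribution is at most $1$.

From now on, $c_0\le\Lambda^2s\le t^4$. Since $\tau^2\ge ps$, we have $\|y\|_\infty\le C_t\tau$.

**A pointwise density bound.** Let
$$\psi(a)=\max_{|b|\le R}(ab-b^2/2),$$
with $R$ so large that $\int e^{-\psi}\le\sqrt{2\pi}\,e^\varepsilon$. The function $\psi$ is even, convex and $R$-Lipschitz. The ratio $\psi(a)/a^2$ is at most $1/2$ and is nonincreasing in $|a|$.

Write $g=\sum_{I\in\mathcal I_2}J_Ic_I$, where $c_I=(b_I)_D$. Every term of $c_I$ contains a coordinate of $y$ as a factor, so $\|c_I\|_1\le C_t\tau\beta_I$. For $h\in\mathbb R^D$ with $\|h\|_\infty\le R/\tau$, the numbers $h_I=\langle h,c_I\rangle$ are therefore $O(\beta_I)$. By (8),
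$$\mathbb E\big[e^{h_IJ_I}1\{\beta_I|J_I|\le t\}\big]=1+h_I^2/2+o(\beta_I^2).$$

Tilt the law of $J_I$ by the weight inside this expectation. The weight is bounded and tends to $1$ locally uniformly. So the tilted variables have bounded densities, uniformly integrable squares and variances $1+o(1)$. Also $|(\Sigma_2)_{DD}^{-1/2}c_I|\le C_t\beta_I\to0$. By Lemma 4(ii), the tilted density of $g$ is at most $(2\pi\tau^2)^{-n/2}e^{o(N)}$.

Note that $|\langle h,y\rangle|\le R\|y\|_1/\tau\le RN$. Undoing the tilt and using (6), we get for every $z$
$$\mathbb E[1_{\mathcal E}\delta(g-z)]\le(2\pi\tau^2)^{-n/2}\exp\Big(-\langle h,z\rangle+\frac{\tau^2|h|^2}2+\frac{\kappa\langle h,y\rangle^2}{2N}+o(N)\Big).$$
Write
$$\frac{\kappa\langle h,y\rangle^2}{2N}=\max_{|\mu|\le\kappa R}\Big(\mu\langle h,y\rangle-\frac{N\mu^2}{2\kappa}\Big).$$
The resulting exponent is convex in $h$ and concave in $\mu$. Minimize over $h$ and apply the minimax theorem:
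$$\mathbb E[1_{\mathcal E}\delta(g-z)]\le\frac{e^{o(N)}}{(2\pi\tau^2)^{n/2}}\max_{|\mu|\le\kappa R}\exp\Big(-\frac{N\mu^2}{2\kappa}-\sum_{i\in D}\psi\Big(\frac{z_i-\mu y_i}\tau\Big)\Big).\tag{17}$$
This exponent is $2RN$-Lipschitz in $\mu$. At the cost of a bounded factor, we replace the maximum by a sum over the $O(N)$ points of $N^{-1}\mathbb Z$ in $[-\kappa R,\kappa R]$.

**Integration over $y$.** Condition on $v$ and take $z=\lambda y-v$. Divide the range of $s$ into $O(N)$ intervals whose endpoints have ratio at most $1+1/N$. Since $x$ is fixed, $\tau^2=p((\eta+s)^{p-1}-\eta^{p-1})$ varies by a factor $1+O(1/N)$ on each interval. In (17) we may therefore replace $\tau$ by its supremum $\tau_*$ on the interval, again at the cost of a bounded factor.

Fix an interval and a value of $\mu$. Put $a=\lambda-\mu$, $\alpha=(p-a^2)_+$ and $b^2=a^2+\alpha$ with $b>0$. Substitute $y=\tau_*u$. The inequality $\tau^2\ge ps$ gives $|u|^2\le N/p$, so $1\le e^{\alpha(N/p-|u|^2)/2}$. The integral is thus at most
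$$e^{o(N)}\exp\Big(-\frac{N\mu^2}{2\kappa}+\frac{\alpha N}{2p}\Big)\prod_{i\in D}\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-\psi(au-v_i/\tau_*)-\alpha u^2/2}\,du.$$
Each one-dimensional integral is largest at $v_i=0$, by symmetry and log-concavity. The properties of $\psi(a)/a^2$ give $\psi(au)+\alpha u^2/2\ge\psi(bu)$. So each factor of the product is at most $e^\varepsilon/b$.

Since $\alpha\le p$ and $k\le\varepsilon N$, the whole expression is at most
$$\exp\Big(n\Big[\chi(a)-\frac{(\lambda-a)^2}{2\kappa}\Big]+C\varepsilon N+o(N)\Big).$$
Apply Lemma 7, sum the $O(N^2)$ terms, and average over $v$. ∎

**Proof of (15).** Since $\binom Nk\le(et)^k$ under (14), there are at most $e^{C\varepsilon N+o(N)}$ pairs $(t,L)$. It suffices to bound, for each pair, the expected number of zeros in $\mathcal S$ satisfying (P1)–(P4).

Condition on $(Q_I)_{I\in L^p}$, which fixes the polynomial map $\Phi$. Apply (2), bound the determinant by (P4), and weaken (P2) to $\mathcal E$. The variables $U_I$ with $I\in L^p$ enter only the equations indexed by $L$. By Lemma 4(i), (6) and $\eta\ge1/t$, integrating them against these equations gives at most $t^{Ck}\le e^{C\varepsilon N}$. The remaining variables give $r(x,y)$.

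By Lemma 8, the conditional expected number of zeros is at most the right side of (15) multiplied by
$$\mathcal V=\int_{\|x\|_1+\|\Phi(x)\|_1\le2t^2N}\det\big(I+D\Phi(x)^2\big)^{1/2}dx.$$

We bound $\mathcal V$ uniformly in $Q$. By the Cauchy–Binet formula, the integrand is at most $\sum_\Pi|\det D\Pi(x)|$, where $\Pi$ runs over the $\binom{2k}k$ maps obtained by keeping $k$ coordinates of $(x,\Phi(x))$.

Each $\Pi$ is polynomial of degree at most $p-1$. By Bézout's theorem, every point has at most $(p-1)^k$ nondegenerate preimages under it. It maps the domain of integration into the $\ell^1$ ball of radius $2t^2N$ in $\mathbb R^k$. The area formula and $N/k\le t$ give
$$\mathcal V\le4^k(p-1)^k\frac{(4t^2N)^k}{k!}\le t^{Ck}\le e^{C\varepsilon N}.$$
This proves (15) and Theorem 1(b). ∎

## 6. Strictly subgaussian disorder: proof of Theorem 1(c)

By part (a), it remains to prove (16). Here $Q=0$, so $D\Phi=-\lambda I$, and we may assume $|\lambda|\le C_A$. Since $(1+\lambda^2)^{1/2}\le Ce^{\ell(\lambda)}$, (P4) and (2) give
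$$\mathbb E[Z(\lambda)1_{\mathcal G}]\le\min(1,|\lambda|)\,e^{N\ell(\lambda)+C\varepsilon N}\int_{\mathcal S}\rho_{\nabla H(\sigma)}(\lambda\sigma)\,d\sigma.$$
With $E=\lambda/p$, it suffices to show
$$\int_{\mathcal S}\rho_{\nabla H(\sigma)}(\lambda\sigma)\,d\sigma\le(e/p)^{N/2}e^{-NE^2/2+o(N)}.\tag{18}$$

Now let $L$ be the set of positions of the $k=\lceil N^{2/3}\rceil$ largest $|\sigma_i|$. There are $e^{o(N)}$ possible sets, so we fix one. Then $\|y\|_\infty^2\le2N^{1/3}$. Bounding by a product of two Euclidean balls gives
$$\operatorname{vol}\{\sigma\in\mathcal S:s\le s_*\}\le e^{o(N)}(2\pi es_*)^{n/2}.\tag{19}$$
By Lemma 4(i), the integrand in (18) is at most $C^N$. So the region $s\le s_0$ satisfies the bound (18) if $s_0=s_0(A)$ is small enough.

Suppose $s\ge s_0$, and tilt the disorder by $e^{EH(\sigma)}$. The variables remain independent. By (SSG), $\mathbb Ee^{EH(\sigma)}\le e^{NE^2q^p/2}$. When $\nabla H(\sigma)=\lambda\sigma$, (3) gives $EH(\sigma)\ge NE^2$. Hence
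$$\rho_{\nabla H(\sigma)}(\lambda\sigma)\le e^{-NE^2/2+O(1)}\,\tilde\rho(\lambda\sigma),$$
where $\tilde\rho$ is the density of $\nabla H(\sigma)$ under the tilted law.

For $I\in\mathcal I_2$, the tilting parameter $EN^{-(p-1)/2}\sigma_I$ is $O(N^{-1/6})$, and $|b_I|=O(N^{-1/3})$. By (SSG) and the density bound, these tilted variables have densities bounded in $L^2$, bounded fourth moments, and variances $1+o(1)$.

By (7), $\Sigma_2\succeq c_{s_0}I$. By (6) and interlacing, at least $n$ eigenvalues of $\Sigma_2$ are at least $ps$. Condition on the variables outside $\mathcal I_2$ and apply Lemma 4(ii):
$$\tilde\rho\le e^{o(N)}(2\pi)^{-N/2}(\det\Sigma_2)^{-1/2}\le e^{o(N)}(2\pi ps)^{-n/2}.$$
Split the range $s\ge s_0$ into intervals of length $1/N$ and use (19). The powers of $s$ cancel up to a bounded factor, which proves (18). ∎

## 7. Sharpness: proof of Theorem 2

**(a)** Sufficiency is Theorem 1(c). For necessity, suppose (SSG) fails, and let $\mathcal K^*$ be the Legendre transform of $\mathcal K(h)=\log\mathbb Ee^{hJ}$. If $\mathcal K^*(a)\ge a^2/2$ for all $a$, convex duality would give (SSG). So $\mathcal K^*(a)<a^2/2$ for some $a\ne0$.

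Replacing $J$ by $-J$ reflects all energies, so we may assume $a>0$. Choose $a'\in(0,a)$ with $\mathcal K^*(a)<a'^2/2$.

For $u>0$, let $k=\lceil(u^2N/a'^2)^{1/p}\rceil$. Let $\sigma$ equal $\sqrt{N/k}$ on the first $k$ coordinates and $0$ elsewhere. Then $H(\sigma)/N=\sqrt{k^p/N}\,\bar J$, where $\bar J$ is the average of the $J_I$ over $[k]^p$.

If $\bar J>a'$, the global maximum of $H$ on the sphere is a critical point of energy greater than $u$. Cramér's lower bound gives
$$\liminf N^{-1}\log\mathbb E\,\mathrm{Crt}((u,\infty))\ge-u^2\,\mathcal K^*(a)/a'^2.$$
On the other hand, $\Theta((u,\infty))=-u^2/2+O(\log u)$ as $u\to\infty$. So universality fails for all large $u$.

**(b)** By Theorem 1(a) and (b), it suffices to show that the lower limit is at least $0$. We have $H(\sqrt Ne_1)/N=J_{1\cdots1}/\sqrt N$, and the global minimum is a critical point. Therefore
$$\mathbb E\,\mathrm{Crt}((-\infty,u))\ge\mathbb P(J<u\sqrt N)=e^{-o(N)}.\qquad∎$$
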